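# A short proof of the soundness of temporal type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schultz and Spivak proved that the ten axioms of their temporal type theory hold in the topos of behavior types. We give a short proof of the full theorem. Beyond the standard interpretation of higher-order logic in sheaves, it uses only elementary facts about real intervals. It needs no domain theory and no preliminary study of the semantics of numeric types or modalities.

## 1. Introduction

Temporal type theory [SS] is intuitionistic higher-order logic with one extra predicate, which defines a type of clocks, and ten axioms. The main theorem of [SS], proved in its Chapter 6, says that these axioms hold in a topos $\mathcal B$ of "behavior types". It makes the theory consistent and turns formal proofs into statements about behaviors in time.

**Previous work.** The only proof I know of is the original one. Fong, Speranzon and Spivak [FSS] later gave an elementary account of the truth values, but did not prove soundness. Marquès [M] studies the constant domain law, which is Axiom 2, in general toposes.

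**What is new.** The theorem is due to Schultz and Spivak. The contribution here is a proof that removes the theory on which their verification rests.

| Step | In [SS] | Here |
|---|---|---|
| The reals are constant (Axiom 1) | Pointwise semantics of coherent formulas, Scott-continuous functions, semicontinuous functions on a half-plane (§§2.4, 6.2, 6.3) | A direct argument from locatedness (Lemma 4) |
| Function types (Axioms 2, 6) | Local connectedness of $\mathcal B$ (§3.1) | The definition of exponentials |
| Addition (Axiom 4) | Predomains and approximable mappings (§6.3, Appendix A) | Density of $\mathbb Q$ |
| Modalities (Axioms 8–10) | A forcing semantics for each of four modalities (§6.4) | One implication, (4) below |
| Covering (Axiom 10) | Induction along an ordered finite subcover | Connectedness of an interval |

We compute with truth values over a single fixed time window, so nested restriction maps never appear. Most axioms then follow at once from the two observations in Lemma 2.

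Several ingredients are already in [SS], and are reproved here: truth values are open sets of intervals (§3.3), forcing splits disjunctions (§6.1), and Axioms 5 and 7 express that certain opens are coprime or prime (§5.2). Our "steady" types are analogues of the presheaves with bijective transition maps in [M]. No result of these works is used. Section numbers of [SS] refer to the arXiv version.

## 2. The theorem

### The topos

A *window* is a nonempty bounded open interval of $\mathbb R$. Write $V\Subset W$ if the closure of $V$ lies in $W$. Windows form a category whose arrows $V\to W$ are the translations carrying $V$ into $W$. A sieve on $W$ covers if it contains every inclusion $V\Subset W$. The topos $\mathcal B$ consists of the sheaves on this site.

This is the topos of [SS, §3.1], where the window $(0,\ell)$ is called $\ell$. (That site also has an object $0$ with empty cover, which is discarded in [SS, §6.1].) Every arrow is an isomorphism followed by an inclusion, so when working over $W$ we need only consider its subwindows.

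### The language

Let $\mathsf N,\mathsf Z,\mathsf Q$ be the types of natural numbers, integers and rationals. Consider these conditions on predicates $\delta,\upsilon:\mathsf Q\to\mathsf{Prop}$, required for all $p,q:\mathsf Q$:

- *rounded:* $\delta p\Leftrightarrow\exists q.\,(p<q\wedge\delta q)$, and $\upsilon q\Leftrightarrow\exists p.\,(p<q\wedge\upsilon p)$;
- *bounded:* $\exists q.\,\delta q$ and $\exists q.\,\upsilon q$;
- *disjoint:* $\neg(\delta q\wedge\upsilon q)$;
- *located:* $p<q\Rightarrow\delta p\vee\upsilon q$.

The rounded, bounded pairs form the type $\mathsf I$ of improper intervals. The rounded, disjoint, located pairs form the type $\mathsf R^\infty$ of extended reals. The pairs satisfying all four conditions form the type $\mathsf R$ of reals.

For $\alpha=(\delta,\upsilon)$, write $q<\alpha$ for $\delta q$ and $\alpha<q$ for $\upsilon q$. Write $\alpha<\beta$ for $\exists q.\,\alpha<q<\beta$, and for reals write $r\le r'$ for $\neg(r'<r)$. Addition is defined by
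$$q<\alpha+\beta\iff\exists p,p'.\;p<\alpha\,\wedge\,p'<\beta\,\wedge\,q<p+p',$$
with all inequalities reversed for the upper cut.

The *constant types* are generated from $1,\mathsf N,\mathsf Z,\mathsf Q,\mathsf R^\infty$ by finite sums, finite products, function types and decidable subtypes.

The one atomic predicate, `unit_speed`, defines a subtype $\mathsf{Time}$ of $\mathsf I$. For $t:\mathsf{Time}$ put
$$\nu^t_{d,u}:=(d<t)\vee(t<u),\qquad @^t_{d,u}P:=(P\Rightarrow\nu^t_{d,u})\Rightarrow\nu^t_{d,u},\qquad \pi P:=\forall t.\,@^t_{0,0}P.$$
The formula $\nu^t_{d,u}$ is written $t\,\#\,[u,d]$ in [SS, §5.2].

### The axioms

These are the axioms of [SS, Chapter 5], with the other two modalities written out. Free variables are universally quantified. The variables $t,t'$ have type $\mathsf{Time}$, the variables $p,q$ have type $\mathsf Q$, and $P,Q$ are propositions or predicates. The variable $c$ ranges over a constant type $C$. Implication associates to the right.

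**1.** For $(\delta,\upsilon):\mathsf R^\infty$: $\;(\delta q\vee\neg\delta q)\wedge(\upsilon q\vee\neg\upsilon q)$.

**2.** $(\forall c.\,P\vee Qc)\Rightarrow P\vee\forall c.\,Qc$.

**3a.** $\exists t.\top$.

**3b.** $\neg(q<t)\Leftrightarrow t<q$, and $\neg(t<q)\Leftrightarrow q<t$.

**3c.** $(\forall q.\,Pq\vee\neg Pq)\Rightarrow(\forall q.\,Pq\vee q<t)\Rightarrow\exists q.\,(Pq\wedge q<t)$.

**4a.** For $r:\mathsf R$: $\;t+r\in\mathsf{Time}$.

**4b.** $\exists!\,r:\mathsf R.\;t+r=t'$.

**5a.** $(t<q\Rightarrow P\vee Q)\Rightarrow(t<q\Rightarrow P)\vee(t<q\Rightarrow Q)$.

**6a.** For $C$ inhabited and $u:\mathsf R^\infty$: $\;(t<u\Rightarrow\exists c.\,Pc)\Rightarrow q<u\Rightarrow\exists c.\,(t<q\Rightarrow Pc)$.

**3d, 5b, 6b.** The same as 3c, 5a, 6a, with every inequality reversed.

**7.** For $p\le q$: $\;(P\wedge Q\Rightarrow\nu^t_{p,q})\Rightarrow(P\Rightarrow\nu^t_{p,q})\vee(Q\Rightarrow\nu^t_{p,q})$.

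**8.** $(\forall p,q.\;p<q\Rightarrow @^t_{p,q}P)\Rightarrow P$.

**9.** For $d\le u$ in $\mathsf R$: $\;@^t_{d,u}P\Rightarrow\nu^t_{d,u}\vee\exists p,q.\,\big(p<d\le u<q\,\wedge\,(p<t<q\Rightarrow P)\big)$.

**10.** $\big(\forall t,p,q.\;p<q\Rightarrow(\nu^t_{p,q}\Rightarrow P)\Rightarrow P\big)\Rightarrow\pi P\Rightarrow P$.

### The statement

A *clock* on a window $W$ is a function $t\colon W\to\mathbb R$ of the form $t(s)=s+\tau$. Clocks form a presheaf $T$ under precomposition. (In [SS] a clock is recorded by the endpoints of $t(W)$.) A clock has two cuts: a subwindow $V$ forces $q<t$ when $q<t(s)$ for all $s\in V$, and it forces $t<q$ when $t(s)<q$ for all $s\in V$.

**Theorem (Schultz–Spivak).** *These cuts make $T$ a subsheaf of $\mathsf I$. With $\mathsf{Time}$ interpreted as $T$, Axioms 1–10 hold in $\mathcal B$. Axioms 2 and 6 also hold with any constant sheaf as $C$.*

The rules of higher-order logic, including extensionality, are valid in every topos. So this is the soundness of the whole theory. As in [SS], our external reasoning is classical.

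## 3. Truth values

Fix a window $W$, and assign sections over $W$ to all free variables. We use the standard description of sheaf toposes and their Kripke–Joyal semantics [MM, Chapters III and VI]. On our site it says the following.

- A section of $\mathsf{Prop}$ over $W$ is a *closed sieve*: a downward closed set of subwindows that contains $V$ whenever it contains every $V'\Subset V$.
- The value of a formula is the closed sieve of subwindows that force it. The connectives are the operations of the complete Heyting algebra of closed sieves.
- $V$ forces $\forall a{:}A.\,\varphi(a)$ if and only if every $V'\subseteq V$ forces $\varphi(a)$ for all $a\in A(V')$. It forces $\exists a{:}A.\,\varphi(a)$ if and only if every $V'\Subset V$ forces $\varphi(a)$ for some $a\in A(V')$.
- $\mathsf N,\mathsf Z,\mathsf Q$ are the constant sheaves on $\mathbb N,\mathbb Z,\mathbb Q$, with their usual structure.

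Let $X$ be the set of compact intervals $[a,b]\subseteq W$, where $a\le b$. For an open interval $J=(d,u)$, possibly empty or unbounded, put
$$\langle J\rangle=\langle d,u\rangle=\{x\in X: x\subseteq J\}.$$
These sets are closed under finite intersections, so they are a basis for a topology on $X$. An open set contains all compact subintervals of its members. Each member can also be enlarged at both ends without leaving the set.

**Lemma 1.** *The maps $S\mapsto\bigcup_{V\in S}\langle V\rangle$ and $U\mapsto\{V\subseteq W:\langle V\rangle\subseteq U\}$ are inverse order isomorphisms between closed sieves and open subsets of $X$.*

*Proof.* Both maps are monotone. The second gives closed sieves because $\langle V\rangle=\bigcup_{V'\Subset V}\langle V'\rangle$. Starting from $U$ we recover $U$, since the $\langle V\rangle$ are a basis.

Starting from $S$ we recover at least $S$. Conversely, let $\langle V\rangle$ be contained in the open set attached to $S$. If $V'\Subset V$, the closure of $V'$ belongs to $\langle V\rangle$, so it lies inside a member of $S$. Thus every $V'\Subset V$ is in $S$, and $V\in S$. ∎

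We therefore regard the value $[\![\varphi]\!]$ of a formula as an open subset of $X$, and write $P$ for $[\![P]\!]$. Say that $\varphi$ *holds* if $[\![\varphi]\!]=X$. An order isomorphism preserves Heyting operations, so $\wedge,\vee,\bot$ become $\cap,\cup,\varnothing$, and for every open $U$,
$$U\subseteq[\![\varphi\Rightarrow\psi]\!]\iff U\cap[\![\varphi]\!]\subseteq[\![\psi]\!].\tag{1}$$

For any compact interval $z=[d,u]$ of $\mathbb R$, define the open set
$$N_z=\{x\in X: z\not\subseteq x\}=\langle d,\infty\rangle\cup\langle-\infty,u\rangle.$$

**Lemma 2.** *Let $U,U'\subseteq X$ be open.*

(a) *If $\langle J\rangle\subseteq U\cup U'$, then $\langle J\rangle\subseteq U$ or $\langle J\rangle\subseteq U'$.*

(b) *$U\subseteq N_z$ if and only if $z\notin U$.*

*Proof.* (a) If $x,x'\in\langle J\rangle$ with $x\notin U$ and $x'\notin U'$, then the convex hull of $x\cup x'$ is in $\langle J\rangle$ but in neither $U$ nor $U'$.

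(b) Some member of $U$ contains $z$ exactly when $z\in U$. ∎

Part (a) applies to $X=\langle W\rangle$. In particular, $\varphi\vee\neg\varphi$ holds exactly when $[\![\varphi]\!]$ is $X$ or $\varnothing$.

## 4. Types

Call a presheaf $A$ on the subwindows of $W$ *steady* if all its restriction maps are bijections. It is then a sheaf, because the windows $V'\Subset V$ form a nonempty directed family. Constant presheaves and $T$ are steady over every $W$, so they are sheaves.

A type restricts to a sheaf on the subwindows of $W$ once its parameters, if any, have been given values over $W$. So we may speak of steady types.

**Lemma 3.** *Let $A$ be steady.*

(a) *$[\![\exists a.\,\varphi(a)]\!]=\bigcup_{a\in A(W)}[\![\varphi(a)]\!]$. Also, $\forall a.\,\varphi(a)$ holds if and only if $\varphi(a)$ holds for every $a\in A(W)$.*

(b) *For any type $B$, a section of $A\to B$ over $V$ is the same as a function $A(V)\to B(V)$. In particular, a predicate on $A$ over $W$ is a family of open sets indexed by $A(W)$.*

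*Proof.* Part (a) follows from the forcing clauses, since every section over a subwindow comes from $A(W)$. In (b), a section is a natural family of maps $A(V')\to B(V')$ for $V'\subseteq V$. Any function $f\colon A(V)\to B(V)$ extends uniquely to such a family, by $a|_{V'}\mapsto f(a)|_{V'}$. ∎

**Lemma 4.** *The cuts of a section of $\mathsf R^\infty$ take only the values $X$ and $\varnothing$. Hence $\mathsf R^\infty$ and $\mathsf R$ are the constant sheaves on $[-\infty,\infty]$ and $\mathbb R$, with their usual order.*

*Proof.* Suppose $[\![\delta p]\!]\ne X$. For each $q>p$, locatedness and Lemma 2(a) give $[\![\upsilon q]\!]=X$, so disjointness gives $[\![\delta q]\!]=\varnothing$. By roundedness, $[\![\delta p]\!]=\bigcup_{q>p}[\![\delta q]\!]=\varnothing$. The argument for $\upsilon$ is symmetric.

On the values $X$ and $\varnothing$, the connectives and the quantifiers over $\mathsf Q$ act classically. So the sections of $\mathsf R^\infty$ are exactly the ordinary cuts $(\{q:q<r\},\{q:r<q\})$ with $r\in[-\infty,\infty]$. The bounded ones are those with $r$ finite. Restriction and translation do not change $r$. ∎

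**Lemma 5.** *Every constant type is steady.*

*Proof.* The generating types are constant sheaves, by Lemma 4 in the case of $\mathsf R^\infty$. Sectionwise finite sums and products of steady sheaves are steady. They are therefore sheaves, and are the sums and products in the topos. Function types between steady types are steady by Lemma 3(b).

Finally, let $\varphi$ be a decidable predicate on a steady $A$. Each $[\![\varphi(a)]\!]$ is $X$ or $\varnothing$. So whether $a|_V$ lies in the subtype does not depend on $V$, and the subtype is steady. ∎

**Clocks.** The cuts of the clock $t_\tau(s)=s+\tau$ are given by
$$[a,b]\in[\![q<t_\tau]\!]\iff q<a+\tau,\qquad [a,b]\in[\![t_\tau<q]\!]\iff b+\tau<q.\tag{2}$$
By Lemma 3 they are predicates on $\mathsf Q$. They are rounded and bounded because $\mathbb Q$ is dense in $\mathbb R$. They commute with restriction and translation, and on any window they determine $\tau$. So $T$ is a subsheaf of $\mathsf I$, which is the first assertion of the theorem.

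## 5. Verification of the axioms

Each axiom has the form $\forall\vec a.\;\varphi_1\Rightarrow\dots\Rightarrow\varphi_n\Rightarrow\psi$. By the forcing clauses for $\forall$ and $\Rightarrow$, it is enough to take an arbitrary window $W$ and sections $\vec a$ over it, assume that every $\varphi_i$ holds, and show that $\psi$ holds. All remaining quantifiers range over steady types, so Lemma 3(a) evaluates them.

If there is just one free clock $t$, we translate $W$ so that $t(s)=s$. By (2), for $r\in[-\infty,\infty]$ and reals $d\le u$,
$$[\![r<t]\!]=\langle r,\infty\rangle,\qquad[\![t<r]\!]=\langle-\infty,r\rangle,\qquad[\![\nu^t_{d,u}]\!]=N_{[d,u]}.\tag{3}$$
The proofs of 3d, 5b, 6b and the second half of 3b are obtained from those below by exchanging left and right.

**Axiom 1.** This is the first sentence of Lemma 4.

**Axiom 2.** We have $X=P\cup Qc$ for every $c$. If $P\neq X$, Lemma 2(a) gives $Qc=X$ for every $c$.

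**Axiom 3a.** Every window carries a clock.

**Axiom 3b.** By (1), a subwindow $V$ forces $\neg(q<t)$ exactly when it misses $(q,\infty)$. Since $V$ is open, this means $V\subseteq(-\infty,q)$, that is, $V$ forces $t<q$.

**Axiom 3c.** Given $[a,b]\in X$, choose a rational $q\in W$ with $q<a$. The interval $[q,q]$ is not in $\langle q,\infty\rangle$, so the second hypothesis puts it in $Pq$. Since $Pq$ is decidable, $Pq=X$. Hence $[a,b]\in[\![Pq\wedge q<t]\!]$.

**Axiom 4.** Let $r\in\mathbb R$. An interval $[a,b]$ lies in $[\![q<t_\tau+r]\!]$ exactly when $q<p+p'$ for some rationals $p<a+\tau$ and $p'<r$. This says that $q<a+\tau+r$. The upper cut is symmetric, so $t_\tau+r=t_{\tau+r}$, which proves 4a. On every subwindow, $t_\tau+r=t_\sigma$ is then equivalent to $r=\sigma-\tau$, which proves 4b.

**Axiom 5a.** This is Lemma 2(a) with $J=(-\infty,q)$.

**Axiom 6a.** We have $\langle-\infty,u\rangle\subseteq\bigcup_cPc$ and $q<u$. Also $C(W)\ne\varnothing$, by Lemma 3(a). Given $x\in X$, choose a window $V$ with $x\subseteq V\Subset W$, and put $J=V\cap(-\infty,q)$.

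There is a $c$ with $\langle J\rangle\subseteq Pc$. If $J$ is empty, any $c$ will do. Otherwise the closure of $J$ belongs to $\langle-\infty,u\rangle$, hence to some $Pc$. By (1), $x\in\langle V\rangle\subseteq[\![t<q\Rightarrow Pc]\!]$.

**Axiom 7.** Put $z=[p,q]$. By Lemma 2(b), the hypothesis says that $z\notin P\cap Q$. So $z\notin P$ or $z\notin Q$. By Lemma 2(b) again, $P\subseteq N_z$ or $Q\subseteq N_z$.

For the last three axioms we need one fact about $@$. For any clock $t$ with $[\![\nu^t_{d,u}]\!]=N_z$,
$$\text{if } @^t_{d,u}P\text{ holds and }z\in X,\text{ then }z\in P.\tag{4}$$
Indeed, if $z\notin P$, then $P\Rightarrow\nu^t_{d,u}$ holds by Lemma 2(b). Hence $\nu^t_{d,u}$ holds, contradicting $z\in X\setminus N_z$.

**Axiom 8.** By (4), $P$ contains every $[p,q]\subseteq W$ with rational $p<q$. Every member of $X$ is contained in such an interval, so $P=X$.

**Axiom 9.** Put $z=[d,u]$. If $z\not\subseteq W$, then $N_z=X$ and the first disjunct holds. Otherwise $z\in P$ by (4). Since $P$ is open, there are rationals $p<d$ and $q>u$ with $\langle p,q\rangle\subseteq P$. So the second disjunct holds.

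**Axiom 10.** For $a,b\in W$, write $a\sim b$ if the compact interval with endpoints $a,b$ belongs to $P$. We show that $\sim$ is an equivalence relation with open classes. Since $W$ is connected, there is then only one class, and this says that $P=X$.

For $b\in W$, let $t$ be the clock $s\mapsto s-b$. By (2), $[\![\nu^t_{-\varepsilon,\varepsilon}]\!]=N_{[b-\varepsilon,b+\varepsilon]}$ for all rational $\varepsilon\ge0$. Since $\pi P$ holds, (4) with $\varepsilon=0$ gives $[b,b]\in P$. As $P$ is open, $b$ is related to every point of a neighborhood of $b$. Symmetry is clear, so only transitivity remains.

Suppose $a\sim b\sim c$. If $b$ is not between $a$ and $c$, the interval with endpoints $a,c$ lies in one of the two given intervals, and we are done. So assume, by symmetry, that $a\le b\le c$. Choose a rational $\varepsilon>0$ such that
$$[a-\varepsilon,b+\varepsilon]\in P\quad\text{and}\quad[b-\varepsilon,c+\varepsilon]\in P.$$
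Put $U=\langle a-\varepsilon,c+\varepsilon\rangle$. A member of $U$ that does not contain $[b-\varepsilon,b+\varepsilon]$ lies in one of these two intervals, so it belongs to $P$. By (1), and then the first hypothesis of the axiom,
$$[a,c]\in U\subseteq[\![\nu^t_{-\varepsilon,\varepsilon}\Rightarrow P]\!]\subseteq P.$$
Thus $a\sim c$. This completes the proof of the theorem. ∎

**Remark (Axiom 1 is redundant).** The argument of Lemma 4 can be carried out inside the theory. Locatedness and the decidability of $<$ on $\mathsf Q$ give $\forall q.\,\big(\delta p\vee(p<q\Rightarrow\upsilon q)\big)$. Axiom 2 with $C=\mathsf Q$ then gives $\delta p\vee\forall q.\,(p<q\Rightarrow\upsilon q)$. The second disjunct implies $\neg\delta p$, by roundedness and disjointness. The upper cut is symmetric. So Axiom 1 is a constructive consequence of Axiom 2.
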